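# Monoidal Streams as Sequences up to Bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Di Lavore, de Felice and Román that monoidal streams form a feedback monoidal category. We construct the final coalgebra of streams as a quotient of morphism sequences. The feedback axioms then reduce to equalities of ordinary string diagrams, and compatibility with the quotient reduces to three unary operations. The proof needs neither limits of terminal sequences nor composition with memory parameters, and it applies to every small symmetric monoidal category, productive or not. In the productive case, one further bisimulation identifies streams with observational sequences. As an application, we recover the characterization of stochastic streams.

**Keywords:** Monoidal stream, Feedback, Coalgebra, Bisimulation, Dataflow programming.

## 1. Introduction

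**Monoidal streams.** A dataflow program repeatedly reads an input, writes an output and updates a memory. *Monoidal streams* [DFR22, DFR25] model such programs when each step is a morphism of a symmetric monoidal category. A stream consists of a first step and a remaining stream, joined by a memory wire along which morphisms may slide. Formally, streams are the elements of a final coalgebra.

The main theorem of Di Lavore, de Felice and Román concerns *productive* base categories and has two parts. The final coalgebra exists and consists of morphism sequences up to observational equivalence [DFR25, Theorem 6.19]. Its elements are the morphisms of a feedback monoidal category [DFR25, Theorems 7.12 and 7.26].

**Two proofs.** The original proof of the first part uses Adámek's theorem. It must commute a coend with a limit and then describe that limit, which takes five lemmas. For the second part, composition, tensor and feedback are generalized to streams with extra memory parameters. Associativity, interchange and the five feedback axioms are then strengthened accordingly, and each is proved by its own coinduction.

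We work instead with plain sequences, where the operations are finite formulas and the axioms can be read off. What remains is to pass to a quotient. Every sequence is the feedback of a memoryless one, so composing with a fixed sequence decomposes into three unary operations: tensoring with an identity, composing with memoryless morphisms, and feedback. Each of these acts separately on the head and the tail of a sequence, and therefore respects the quotient.

### 1.1. Contributions

We prove the following two statements, which together contain the theorem above.

- Over **any** small symmetric monoidal category, monoidal streams exist, are sequences up to bisimilarity (Theorem 3.7), and form a feedback monoidal category (Theorem 4.5).
- Over a productive category, bisimilarity is observational equivalence (Theorem 5.3).

We use no result of [DFR25]. Beyond the basics of monoidal categories, we need only the Knaster–Tarski theorem and the axiom of choice.

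### 1.2. Related work

**Stateful sequences.** Morphism sequences and their finite unrollings come from Sprunger and Katsumata [SK19], whose shim lemma is a cartesian precursor of Lemma 4.1. Román [Rom20] and Carette, de Visme and Perdrix [CdVP21] give monoidal versions. Our operations on sequences are those of Román, who defines them on a limit of finite combs without proving finality.

**Feedback.** Feedback categories, and the normal form of a morphism as a single feedback loop, are due to Katis, Sabadini and Walters [KSW02]. Lemma 4.3 is the guarded form of the calculation behind their state construction. We include it rather than cite it.

**Quotients of streams.** The closest later work is that of Bonchi, Di Lavore and Román [BDR24]. They present effectful streams as raw streams modulo dinaturality, and build their category from coinductive operations on parametrized streams. Presenting streams as a quotient is thus not new. Our contribution is to derive both finality and the categorical structure from one lemma on unary operations (Lemma 3.4).

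**Final coalgebras.** Quotienting by a greatest congruence is the method of Aczel and Mendler [AM89]. Adámek and Milius [AM06] similarly describe final coalgebras as quotients of trees. We borrow *resolutions* from Leinster [Lei11]; see also [KMV11]. The bare existence of our final coalgebra also follows from general results on accessible functors, but we need its explicit presentation.

### 1.3. Synopsis

Section 2 recalls definitions. Section 3 constructs the final coalgebra, and Section 4 constructs the feedback monoidal category. Section 5 treats productive categories and completes the proof. Section 6 is an application.

## 2. Coalgebra & Feedback

We fix a small symmetric monoidal category $(\mathsf C,\otimes,I,\sigma)$; larger categories are handled by enlarging the universe. We assume that $\mathsf C$ is strict. This loses nothing, since every symmetric monoidal category is equivalent to a strict one [Mac78] and all the notions below transport along such equivalences. We write composition in diagrammatic order and let an object stand for its identity. Morphisms with the same string diagram are equal [JS91].

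### 2.1. The fixpoint equation

Let $\mathsf C^{\mathbb N}$ be the category of sequences of objects and of morphisms, with the pointwise tensor. For $X\in\mathsf C^{\mathbb N}$ and $A\in\mathsf C$, put
$$X^+=(X_1,X_2,\dots),\qquad A\cdot X=(A\otimes X_0,X_1,\dots),\qquad \partial X=(I,X_0,X_1,\dots),$$
and likewise for morphisms. The *delay* $\partial$ is a strict symmetric monoidal endofunctor.

A *profunctor* will mean a functor $Q\colon(\mathsf C^{\mathbb N})^{op}\times\mathsf C^{\mathbb N}\to\mathsf{Set}$. We write its action as $u;x;v$. For $r\colon A\to B$ and $x\in Q(B\cdot X,Y)$, we write $r\cdot x\in Q(A\cdot X,Y)$ for $x$ precomposed with $(r\otimes X_0,X_1,\dots)$.

**Definition 2.1** (Monoidal streams [DFR25]). The profunctor of *monoidal streams* is the final coalgebra of the endofunctor
$$HQ(X,Y)=\int^{A\in\mathsf C}\mathsf C(X_0,A\otimes Y_0)\times Q(A\cdot X^+,Y^+).$$

Explicitly, the elements of $HQ(X,Y)$ are classes $[h,x]$ of triples $(A,h,x)$ under the equivalence generated by
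$$[h;(r\otimes Y_0),\,x]=[h,\,r\cdot x].\tag{1}$$
The action on them is
$$u;[h,x];v=[u_0;h;(A\otimes v_0),\ (A\cdot u^+);x;v^+].\tag{2}$$

### 2.2. Feedback monoidal categories

**Definition 2.2** ([KSW02, DFR25]). A *feedback monoidal category* is a symmetric monoidal category with a symmetric strong monoidal endofunctor $\partial$ and operations
$$\mathrm{fbk}_S\colon\hom(\partial S\otimes X,S\otimes Y)\to\hom(X,Y)$$
subject to the following axioms.

- (A1) Tightening: $u;\mathrm{fbk}_S(f);v=\mathrm{fbk}_S((\partial S\otimes u);f;(S\otimes v))$.
- (A2) Vanishing: $\mathrm{fbk}_I(f)=f$.
- (A3) Joining: $\mathrm{fbk}_T(\mathrm{fbk}_S(f))=\mathrm{fbk}_{S\otimes T}(f)$.
- (A4) Strength: $\mathrm{fbk}_S(f)\otimes g=\mathrm{fbk}_S(f\otimes g)$.
- (A5) Sliding: $\mathrm{fbk}_S((\partial h\otimes X);f)=\mathrm{fbk}_T(f;(h\otimes Y))$, for $h\colon S\to T$ and $f\colon\partial T\otimes X\to S\otimes Y$.

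## 3. Sequences up to Bisimilarity

This section constructs monoidal streams (Theorem 3.7). The key step is that three operations preserve bisimilarity (Lemma 3.4).

### 3.1. Bisimilarity

**Definition 3.1** (Sequence). A *sequence* $f\in\mathrm{Seq}(X,Y)$ is a pair $(M,\hat f)$ of a *memory* $M\in\mathsf C^{\mathbb N}$ and a *body* $\hat f\colon\partial M\otimes X\to M\otimes Y$ in $\mathsf C^{\mathbb N}$. Its components are $f_n\colon M_{n-1}\otimes X_n\to M_n\otimes Y_n$, where $M_{-1}=I$.

Giving a sequence amounts to giving an object $A=M_0$, a *head* $h\colon X_0\to A\otimes Y_0$ and a *tail* $p\in\mathrm{Seq}(A\cdot X^+,Y^+)$. We write $f=h::p$, leaving $A$ implicit.

**Definition 3.2** (Basic operations). The *basic operations* on a sequence $f=(M,\hat f)$ are
$$u;f;v=\big(M,\ (\partial M\otimes u);\hat f;(M\otimes v)\big),\qquad f\otimes W=(M,\ \hat f\otimes W),\qquad \mathrm{fbk}_S(f)=(M\otimes S,\ \hat f).$$
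Here $u,v$ are morphisms of $\mathsf C^{\mathbb N}$ and $W,S$ are objects of it. The third operation applies to $f\in\mathrm{Seq}(\partial S\otimes X,S\otimes Y)$. The first makes $\mathrm{Seq}$ a profunctor.

**Definition 3.3** (Bisimilarity). Let $R$ be a family of relations, one on each set $\mathrm{Seq}(X,Y)$. Let $\Phi(R)$ be the family of equivalence relations generated by

- *head moves*: $(h;(r\otimes Y_0))::p\ \sim\ h::(r\cdot p)$;
- *tail moves*: $h::p\ \sim\ h::p'$ whenever $p\mathrel Rp'$.

*Bisimilarity*, written $\equiv$, is the greatest fixpoint of the monotone map $\Phi$.

By the Knaster–Tarski theorem [Tar55], this fixpoint exists and contains every $R$ such that $R\subseteq\Phi(R)$. We call such an $R$ a *bisimulation*. Since ${\equiv}=\Phi(\equiv)$, bisimilarity is an equivalence relation.

**Lemma 3.4.** *The basic operations preserve bisimilarity.*

*Proof.* For $h\colon X_0\to A\otimes Y_0$, comparing components gives the first two equations below. The third holds in the same way for $h\colon X_0\to A\otimes S_0\otimes Y_0$.
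$$\begin{aligned}
u;(h::p);v&=(u_0;h;(A\otimes v_0))::((A\cdot u^+);p;v^+),\\
(h::p)\otimes W&=(h\otimes W_0)::(p\otimes W^+),\\
\mathrm{fbk}_S(h::p)&=h::\mathrm{fbk}_{S^+}(p).
\end{aligned}\tag{3}$$
In the third, the first memory grows from $A$ to $A\otimes S_0$. Its right side is well typed because $A\cdot(\partial S\otimes X)^+=\partial(S^+)\otimes((A\otimes S_0)\cdot X^+)$.

Let $R$ consist of the pairs $(Kf,Kg)$ with $K$ a basic operation and $f\equiv g$. Such $f$ and $g$ are joined by finitely many moves of $\Phi(\equiv)$. To show that $R$ is a bisimulation, it therefore suffices to show that $K$ sends each of these moves to a move of $\Phi(R)$.

In each line of (3), the new tail is a basic operation applied to $p$, and neither that operation nor the new head depends on $p$. So tail moves go to tail moves.

A head move along $r\colon A\to B$ goes to a head move along $r$, $r$ and $r\otimes S_0$, respectively. On heads, this is functoriality of $\otimes$. On tails, it is the equations
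$$\begin{aligned}
(A\cdot u^+);(r\cdot p);v^+&=r\cdot((B\cdot u^+);p;v^+),\\
(r\cdot p)\otimes W^+&=r\cdot(p\otimes W^+),\\
\mathrm{fbk}_{S^+}(r\cdot p)&=(r\otimes S_0)\cdot\mathrm{fbk}_{S^+}(p).\qquad\square
\end{aligned}$$

### 3.2. The final coalgebra

**Definition 3.5** (Resolution, cf. [Lei11]). Let $q\colon Q\to HQ$ be a coalgebra. A sequence $f\in\mathrm{Seq}(X,Y)$ *resolves* $x\in Q(X,Y)$ if there are elements $x_0=x,x_1,x_2,\dots$ of $Q$ with $q(x_n)=[f_n,x_{n+1}]$ for all $n$.

Thus $h::p$ resolves $x$ exactly when $q(x)=[h,y]$ for some $y$ that $p$ resolves. Every element has a resolution, obtained by choosing representatives successively. If $f$ resolves $x$, then $u;f;v$ resolves $u;x;v$, by naturality of $q$ and equation (2) at each step.

**Lemma 3.6.** *Any two resolutions of the same element are bisimilar.*

*Proof.* Let $R$ relate two sequences when they resolve a common element of $Q$. Send a pair $(h,y)$ to the $\Phi(R)$-class of $h::p$, where $p$ is any resolution of $y$. By a tail move, the choice of $p$ does not matter. By a head move, the assignment respects (1), since $r\cdot p$ resolves $r\cdot y$. It therefore defines a function on $HQ(X,Y)$.

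Every resolution of $x$ lies in the class that this function assigns to $q(x)$. Hence $R\subseteq\Phi(R)$. $\square$

**Theorem 3.7.** *The quotient $\mathrm{Stream}=\mathrm{Seq}/{\equiv}$ is the final coalgebra of $H$.*

*Proof.* The quotient is a profunctor by Lemma 3.4. Write $\overline f$ for the class of $f$. By (1), the set $H\mathrm{Stream}(X,Y)$ is the set of sequences $h::p$ modulo $\Phi(\equiv)$, which is $\equiv$. So $\zeta(\overline{h::p})=[h,\overline p]$ defines a bijection $\zeta\colon\mathrm{Stream}\to H\mathrm{Stream}$. It is natural by (2) and (3).

Given a coalgebra $(Q,q)$, let $\beta(x)$ be the class of the resolutions of $x$, which is well defined by Lemma 3.6. The observations after Definition 3.5 show that $\beta$ is natural, and that $q(x)=[h,y]$ implies $\zeta(\beta(x))=[h,\beta(y)]$. So $\beta$ is a coalgebra morphism.

Let $\varphi\colon Q\to\mathrm{Stream}$ be any coalgebra morphism, let $f$ resolve $x$, and write $\varphi(x)=\overline g$. Then $f$ resolves $\overline g$, as witnessed by the elements $\varphi(x_n)$. So does $g$, as witnessed by the classes of its successive tails. Lemma 3.6 gives $f\equiv g$, that is, $\beta(x)=\varphi(x)$. $\square$

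## 4. The Feedback Category of Streams

We now check the axioms on sequences (Lemma 4.3) and pass them to the quotient (Theorem 4.5).

### 4.1. The axioms for sequences

**Lemma 4.1** (Changing the memory). *For $k\colon\partial M\otimes X\to N\otimes Y$ and $r\colon N\to M$ in $\mathsf C^{\mathbb N}$,*
$$\big(M,\ k;(r\otimes Y)\big)\ \equiv\ \big(N,\ (\partial r\otimes X);k\big).$$
*In particular, permuting the tensor factors of a memory gives a bisimilar sequence.*

*Proof.* Write the two sides as $(k_0;(r_0\otimes Y_0))::p$ and $k_0::p'$. A head move takes the first to $k_0::(r_0\cdot p)$. The pair $(r_0\cdot p,\,p')$ is again of the displayed form, for the morphisms $((r_0\otimes X_1);k_1,\,k_2,\,k_3,\dots)$ and $r^+$. So the displayed pairs form a bisimulation.

For the last claim, let $r$ be the permutation and take $k=(\partial r^{-1}\otimes X);\hat f$. $\square$

**Definition 4.2** (Composition, tensor and delay). Given sequences $f=(M,\hat f)\colon X\to Y$, $g=(N,\hat g)\colon Y\to Z$ and $f'=(M',\hat f')\colon X'\to Y'$, put
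$$\begin{aligned}
f;g&=\big(M\otimes N,\ (\sigma_{\partial M,\partial N}\otimes X);(\partial N\otimes\hat f);(\sigma_{\partial N,M}\otimes Y);(M\otimes\hat g)\big),\\
f\otimes f'&=\big(M\otimes M',\ (\partial M\otimes\sigma_{\partial M',X}\otimes X');(\hat f\otimes\hat f');(M\otimes\sigma_{Y,M'}\otimes Y')\big),\\
\partial f&=(\partial M,\ \partial\hat f).
\end{aligned}$$
We identify a morphism $u$ of $\mathsf C^{\mathbb N}$ with the *memoryless* sequence $(I,u)$.

This identification preserves the three operations and provides identities and symmetries. It agrees with the notation of Definition 3.2. It also gives each sequence the normal form
$$f=\mathrm{fbk}_M(\hat f).\tag{4}$$

**Lemma 4.3.** *Sequences satisfy the axioms of a strict symmetric monoidal category, and (A1)–(A5), up to bisimilarity. The unit and associativity laws hold as equalities, and $\partial$ preserves composition, tensor, identities and symmetries exactly.*

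*Proof.* The claim about $\partial$ holds because $\partial$ is strict symmetric monoidal on $\mathsf C^{\mathbb N}$. The axioms that mention only identities and symmetries are inherited from $\mathsf C^{\mathbb N}$.

Consider an expression built from sequences by composition, tensor and feedback. By Definitions 3.2 and 4.2, its body has the following string diagram. Draw compositions and tensors as usual, give each box $f$ its memory wires so that it becomes $\hat f$, and leave the fed-back wires open. The memory wires and the fed-back wires run directly to the boundary, in the order in which they appear in the memory of the expression.

In each law of the following table, both sides therefore have the same boxes with the same connections. Only the order of the memory can differ. We write $M_f$ for the memory of $f$ and omit tensor signs.

| Law | Left memory | Right memory |
|---|---|---|
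| Units of composition and tensor | $M_f$ | the same |
| Associativity of composition and tensor | $M_fM_gM_h$ | the same |
| $(f\otimes f');(g\otimes g')=(f;g)\otimes(f';g')$ | $M_fM_{f'}M_gM_{g'}$ | $M_fM_gM_{f'}M_{g'}$ |
| $(f\otimes g);\sigma=\sigma;(g\otimes f)$ | $M_fM_g$ | $M_gM_f$ |
| (A1) | $M_uM_fSM_v$ | $M_uM_fM_vS$ |
| (A2) | $M_f$ | the same |
| (A3) | $M_fST$ | the same |
| (A4) | $M_fSM_g$ | $M_fM_gS$ |

Where the orders agree, the two sides are equal. Otherwise they are bisimilar by Lemma 4.1.

For (A5), let $f=(M,\hat f)$ and $h=(N,\hat h)$, and put
$$k=(\sigma_{\partial M,\partial N}\otimes\partial T\otimes X);(\partial N\otimes\hat f),\qquad r=(\sigma_{\partial N,M}\otimes S);(M\otimes\hat h).$$
Expanding the definitions gives
$$\begin{aligned}
\mathrm{fbk}_T(f;(h\otimes Y))&=\big(M\otimes N\otimes T,\ k;(r\otimes Y)\big),\\
\mathrm{fbk}_S((\partial h\otimes X);f)&=\big(\partial N\otimes M\otimes S,\ (\partial r\otimes X);k\big).
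\end{aligned}$$
These are bisimilar by Lemma 4.1. $\square$

### 4.2. Passing to the quotient

**Lemma 4.4.** *Composition, tensor and delay preserve bisimilarity in each argument.*

*Proof.* The operation $W\otimes f=\sigma;(f\otimes W);\sigma$ is a composite of basic operations. Take $f,g,f'$ as in Definition 4.2. By the normal form (4) and the tightening and interchange laws of Lemma 4.3,
$$f;g\equiv\mathrm{fbk}_N((\partial N\otimes f);\hat g),\qquad f;g\equiv\mathrm{fbk}_M(\hat f;(M\otimes g)),\qquad f\otimes f'\equiv(f\otimes X');(Y\otimes f').$$
Since $\hat g$ and $\hat f$ are memoryless, the first right side is obtained from $f$ by basic operations, and the second is obtained from $g$ by basic operations. Lemma 3.4 thus settles composition. The third formula then settles the tensor. Finally, $\partial f=\mathrm{id}_I::f$, so the delay preserves bisimilarity by a tail move. $\square$

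**Theorem 4.5.** *Over any small symmetric monoidal category $\mathsf C$, monoidal streams form a feedback monoidal category $(\mathrm{Stream},\partial,\mathrm{fbk})$. It receives an identity-on-objects symmetric monoidal functor from $\mathsf C^{\mathbb N}$ that commutes with $\partial$.*

*Proof.* Streams are sequences up to bisimilarity (Theorem 3.7). The operations descend to the quotient (Lemmas 3.4 and 4.4), where they satisfy the axioms (Lemma 4.3). The functor sends $u$ to the class of $(I,u)$. $\square$

**Remark 4.6.** This is the structure defined in [DFR25, Section 7]. Unfolding the corecursive equations given there on representing sequences produces, one component at a time, the formulas of Definitions 3.2 and 4.2. Each of our sequences therefore resolves the corresponding stream of [DFR25], and so represents it by Lemma 3.6.

## 5. Productive Categories

This section recovers the description of streams as observational sequences (Theorem 5.3). Productivity is used once, to exhibit a bisimulation.

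**Definition 5.1** (Observational equivalence [DFR25]). The *$n$-th truncation* of a sequence $f$ is the class of $(f_0,\dots,f_n)$ in
$$\int^{M_0,\dots,M_n}\prod_{i=0}^n\mathsf C(M_{i-1}\otimes X_i,M_i\otimes Y_i).$$
We write $f\approx g$ when all truncations of $f$ and $g$ agree. An *observational sequence* is an element of $\mathrm{Seq}/{\approx}$.

The equivalence in this coend is generated by two kinds of step. One slides a morphism from the memory output of $f_i$ to the memory input of $f_{i+1}$, for $i<n$. The other deletes a morphism from the memory output of $f_n$.

For a single morphism $k\colon U\to A\otimes V$ of $\mathsf C$, write $\langle k\rangle$ for its class in $\int^A\mathsf C(U,A\otimes V)$. For $h\colon X_0\to A\otimes Y_0$ and $u\colon A\otimes U\to B\otimes V$, write
$$h\star u\colon X_0\otimes U\to B\otimes Y_0\otimes V$$
for their composite along the wire $A$, regarded as having memory $B$.

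**Definition 5.2** (Productivity [DFR25, Definitions 6.10 and 6.11]). The category $\mathsf C$ is *productive* if, for each class in each $\int^A\mathsf C(X_0,A\otimes Y_0)$, there is a morphism $e\colon X_0\to E\otimes Y_0$ through which every representative factors as $h=e;(s_h\otimes Y_0)$, in such a way that
$$\langle h\star u\rangle=\langle h'\star u'\rangle\quad\text{implies}\quad\langle(s_h\otimes U);u\rangle=\langle(s_{h'}\otimes U);u'\rangle.\tag{5}$$
Here $h,h'$ range over representatives, with memories $A,A'$, and the morphisms $u\colon A\otimes U\to B\otimes V$ and $u'\colon A'\otimes U\to B'\otimes V$ are arbitrary.

**Theorem 5.3.** *If $\mathsf C$ is productive, then bisimilarity is observational equivalence. Hence observational sequences are the final coalgebra of $H$, and they form a feedback monoidal category.*

*Proof.* Define the *unrollings* $\mathrm{un}_n(f)\colon X_0\otimes\dots\otimes X_n\to M_n\otimes Y_0\otimes\dots\otimes Y_n$ by
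$$\mathrm{un}_0(h::p)=h,\qquad \mathrm{un}_{n+1}(h::p)=h\star\mathrm{un}_n(p).$$
Write $f\simeq g$ when $\langle\mathrm{un}_n(f)\rangle=\langle\mathrm{un}_n(g)\rangle$ for all $n$. We prove ${\equiv}\subseteq{\approx}\subseteq{\simeq}\subseteq{\equiv}$.

For the first inclusion, head moves preserve all truncations. A tail move preserves the $0$-th truncation, and it preserves the $(n+1)$-th when the two tails have the same $n$-th truncation. Since ${\equiv}=\Phi(\equiv)$, induction on $n$ shows that bisimilar sequences have the same truncations.

For the second, sliding along an inner memory does not change $\mathrm{un}_n(f)$, and deleting a morphism from the last memory does not change its class.

For the third, let $h::p\simeq h'::p'$. The case $n=0$ gives $\langle h\rangle=\langle h'\rangle$, so productivity provides $e$, $s_h$ and $s_{h'}$. Apply (5) to $u=\mathrm{un}_n(p)$ and $u'=\mathrm{un}_n(p')$, for each $n$. Since $(s_h\otimes U);\mathrm{un}_n(p)=\mathrm{un}_n(s_h\cdot p)$, we obtain $s_h\cdot p\simeq s_{h'}\cdot p'$. Then
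$$h::p\ \sim\ e::(s_h\cdot p)\ \sim\ e::(s_{h'}\cdot p')\ \sim\ h'::p'$$
by a head move, a tail move and a head move of $\Phi(\simeq)$. So $\simeq$ is a bisimulation.

The remaining claims now follow from Theorems 3.7 and 4.5. $\square$

## 6. Application: Stochastic Streams

The equality ${\equiv}={\simeq}$ also gives a direct proof of the characterization in [DFR25, Section 9].

Let $\mathsf{Stoch}$ be the category of sets and finitely supported probability kernels. A *controlled stochastic process* $X\to Y$ is a family of kernels $P_n\colon X_0\times\dots\times X_n\to Y_0\times\dots\times Y_n$ such that
$$\textstyle\sum_{y_{n+1}}P_{n+1}(y,y_{n+1}\mid x,x_{n+1})=P_n(y\mid x).$$
Processes are composed and tensored componentwise.

**Corollary 6.1.** *Streams over $\mathsf{Stoch}$ and controlled stochastic processes form isomorphic monoidal categories.*

*Proof.* For $k\colon U\to A\times V$, let $k^\flat\colon U\to V$ be its marginal. Then $\langle k\rangle=\langle k'\rangle$ if and only if $k^\flat=k'^\flat$. Indeed, acting on the memory preserves marginals, and discarding the memory gives $\langle k\rangle=\langle k^\flat\rangle$.

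We first check productivity. Given a class with marginal $m$, let $E=\{(x,y):m(y\mid x)>0\}$. On input $x$, let $e$ draw $y$ from $m$, output it and store $(x,y)$. Put $s_h(a\mid x,y)=h(a,y\mid x)/m(y\mid x)$. Then $h=e;(s_h\otimes Y_0)$ and, for $(x,y)\in E$,
$$(h\star u)^\flat(y,v\mid x,w)=m(y\mid x)\;((s_h\otimes U);u)^\flat(v\mid x,y,w).$$
Dividing by $m(y\mid x)$ gives (5).

Send a sequence $f$ to the process $P_n=\mathrm{un}_n(f)^\flat$. Since ${\equiv}={\simeq}$, this map is well defined and injective on streams. It preserves identities, composition and tensor, because the unrolling of a composite, or of a tensor, is the two unrollings in series, or side by side.

For surjectivity, take a process $P$ and put $P_{-1}=1$. Let $M_n$ be the set of histories $(x,y)$ with $P_n(y\mid x)>0$. From memory $(x,y)\in M_{n-1}$ and input $x_n$, let $f_n$ output $y_n$ with probability $P_n(y,y_n\mid x,x_n)/P_{n-1}(y\mid x)$ and store the extended history. These ratios telescope, so $\mathrm{un}_n(f)^\flat=P_n$. $\square$

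## 7. Conclusions

The feedback structure of monoidal streams is already present on sequences. It survives the quotient because composition reduces to three operations that act separately on heads and tails. Productivity is needed only to show that finite observations determine a stream.

### 7.1. Further work

Theorem 4.5 does not say that streams are informative over every base. Comfort and de Felice [CdF26] show that they degenerate in the presence of compact closure or monoidal zero morphisms. One remedy is to let only a subcategory of morphisms slide along the memory, as in [BDR24]. We have not treated that variant, nor premonoidal bases.
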